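\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\QED}{\hfill{\bf Q.E.D.}\medskip}

\title{\Large\bf Quaternionic 8-manifolds with K\"ahler or pluriclosed\\ twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
By a theorem of Hitchin, $S^4$ and $\C\PP^2$ are the only compact self-dual 4-manifolds with a K\"ahler twistor space. We solve the same problem in the next dimension. A compact quaternionic 8-manifold has a K\"ahler twistor space if and only if it is $\HP^2$, $Gr_2(\C^4)$ or $G_2/SO(4)$ with its standard quaternionic structure. No compatible metric on the manifold and no contact structure on the twistor space are assumed. In every dimension we show that a twistor space with a pluriclosed metric is Fano, so the classification holds under this weaker hypothesis too.
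\\[6mm]
{\bf Running title:} K\"ahler twistor spaces in dimension eight
\\[4mm]
{\bf Keywords.} Quaternionic manifolds, Twistors, Pluriclosed metrics, Fano manifolds, Wolf spaces.
\end{abstract}

\section{Introduction and statement of the results}

Let $M$ be a connected manifold of dimension $4n$, $n\ge2$. A quaternionic structure on $M$ is a subbundle $Q\subset End(TM)$ which is preserved by some torsion-free connection and has local frames $J_1,J_2,J_3$ multiplying like $i,j,k$. The elements of $Q$ with square $-1$ form a 2-sphere bundle $Z\to M$, the twistor space. It is a complex manifold of dimension $2n+1$ \cite{S2,Bes}. For $n=1$ the corresponding notion is a half conformally flat structure \cite{AHS}.

A metric which is Hermitian for all points of $Z$, and whose Levi-Civita connection preserves $Q$, is called quaternionic K\"ahler. If it is complete with positive scalar curvature, then $Z$ is a Fano manifold with a holomorphic contact structure \cite{S1}. The symmetric examples are the Wolf spaces \cite{Wo}. In dimension eight they are
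$$\HP^2,\qquad Gr_2(\C^4),\qquad G_2/SO(4).$$
Their twistor spaces are $\PP^5$, the manifold $F\subset\PP^3\times\PP^{3*}$ of incident pairs of a point and a plane, and the closed $G_2$-orbit $\Sigma\subset\PP(\mathfrak g_2)$. A general quaternionic structure does not come from such a metric.

In dimension four Hitchin \cite{Hi} proved that a compact twistor space with a K\"ahler metric is that of $S^4$ or $\C\PP^2$. No Einstein metric is assumed there: its existence is part of the conclusion. Verbitsky \cite{Ve} obtained the same conclusion for pluriclosed (strong K\"ahler with torsion) metrics, that is, Hermitian metrics with $\partial\bar\partial\omega=0$. This leads to the following problem.

\medskip
\noindent{\it Is a compact quaternionic manifold whose twistor space is K\"ahler a Wolf space?}
\medskip

When a positive quaternionic K\"ahler metric is given in advance, the answer is due to Poon and Salamon \cite{PS} for $n=2$. For general $n$ this is the LeBrun--Salamon conjecture \cite{LS}, proofs of which have been given in the recent preprints \cite{OAI,HLW}. These works start from the metric or from the contact structure of $Z$, and neither is available in the problem above. Without a metric, the topology of $M$ was studied by LeBrun \cite{L1}. The closest earlier result is that of Pantilie \cite{Pa}: if $Z$ is Fano, then $M$ is $Gr_2(\C^{n+2})$ or $b_2(M)=0$, and $M$ is $\HP^n$ when its structure group lifts to $GL(n,\mathbb H)\times Sp(1)$. To our knowledge the remaining case has been open for every $n\ge2$.

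Our main result answers the question for $n=2$. We prove that {\it a compact quaternionic 8-manifold whose twistor space carries a K\"ahler metric, or only a pluriclosed one, is isomorphic as a quaternionic manifold to $\HP^2$, $Gr_2(\C^4)$ or $G_2/SO(4)$} (Theorem~\ref{main}).

The proof uses a smooth substitute for the missing contact structure. There is a line bundle $L$ with $K_Z^{-1}=L^{n+1}$ such that $TZ\oplus\C$ is isomorphic, as a smooth bundle, to its dual twisted by $L$. Also, the real structure of $Z$ forces $h^{p,q}(Z)=0$ for $p\ne q$. When $n=2$ and $b_2(M)=0$, these two facts turn the Hodge--Riemann inequality into the bound $18\le c_1(L)^5\le32$ (Proposition~\ref{num}). Mukai's classification of Fano manifolds of coindex three then identifies $Z$, and a symmetry argument identifies the twistor fibration. The method of combining index formulas with positivity of the intersection form comes from the quaternionic K\"ahler theory \cite{S1,PS,LS}.

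We do not settle the problem for $n\ge3$. In those dimensions we prove that a pluriclosed twistor space is Fano (Theorem~\ref{fano}), and we compute the groups $H^1(Z,TZ\otimes L^{-k})$ for $1\le k\le n$ (Theorem~\ref{ext}). The latter excludes hyperplane sections as counterexamples (Corollary~\ref{sec}).

\section{Twistor spaces of quaternionic manifolds}

Throughout, $M$ is a compact connected quaternionic manifold of dimension $4n$, $n\ge2$, and $\pi:Z\to M$ is its twistor space. We use the following standard facts \cite{S2}, \cite[Chapter 14]{Bes}.
\begin{itemize}
\item[(T1)] The fibres $Z_x$, called twistor lines, are smooth rational curves with normal bundle $\cO(1)^{2n}$.
\item[(T2)] The tangent space to $Z_x$ at $J$ is $V_J=\{A\in Q_x:AJ=-JA\}$, with complex structure $A\mapsto JA$. The map $d\pi$ identifies the complex vector space $\cH_J=T_JZ/V_J$ with $(T_xM,J)$.
\item[(T3)] The map $\sigma(J)=-J$ is an antiholomorphic involution of $Z$ without fixed points.
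\end{itemize}

\begin{lem}\label{dual}
There is a holomorphic line bundle $L$ on $Z$, of degree two on the twistor lines, such that $K_Z^{-1}\cong L^{n+1}$ and $\sigma^*c_1(L)=-c_1(L)$. There is an isomorphism of smooth complex vector bundles
\begin{equation}\label{sd}
TZ\oplus\C\;\cong\;(T^*Z\oplus\C)\otimes L.
\end{equation}
\end{lem}
\pf Take any metric $g$ on $M$ which is Hermitian for all points of $Z$. For $0\ne A\in V_J$ the formula
$$\psi_A(X,Y)=g(AX,Y)-i\,g(AJX,Y)$$
defines a nondegenerate skew form which is complex bilinear on $(T_xM,J)$. One has $\psi_{JA}=-i\psi_A$. Since $\overline V\cong V^*$, we obtain a smooth nondegenerate skew form on $\cH$ with values in $V$. Therefore $\cH\cong\cH^*\otimes V$ and $\det\cH\cong V^n$.

As $TZ\cong V\oplus\cH$ smoothly, we get $K_Z^{-1}\cong V^{n+1}$ and
$$(T^*Z\oplus\C)\otimes V\cong\C\oplus\cH\oplus V\cong TZ\oplus\C.$$
There is exactly one $\bar\partial$-operator on $V$ which induces that of $K_Z^{-1}$ on $V^{n+1}$, and it is integrable because the induced one is. Let $L$ be $V$ with this holomorphic structure. Its degree on a twistor line is two, and $\sigma^*V\cong\overline V$ by (T3). \QED

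We write $\ell=c_1(L)$. By the Leray--Hirsch theorem, with real or complex coefficients,
\begin{equation}\label{LH}
H^k(Z)=H^k_+\oplus H^k_-,\qquad H^k_+=\pi^*H^k(M),\qquad H^k_-=\ell\cdot H^{k-2}_+,
\end{equation}
and multiplication by $\ell$ is injective on $H^{k-2}_+$. Lemma~\ref{dual} shows that $\sigma^*=\pm1$ on $H^k_\pm$. In particular $b_2(Z)=b_2(M)+1$.

\begin{lem}\label{sym}
Let $K$ be a connected Lie group acting on $Z$ by biholomorphisms which commute with $\sigma$. Then $K$ maps twistor lines to twistor lines.
\end{lem}
\pf By (T1) and Kodaira's theorem \cite{Ko}, the Douady space $\mathcal D$ of $Z$ is smooth of complex dimension $4n$ at every twistor line. The involution $\sigma$ acts antiholomorphically on $\mathcal D$. Near these points its fixed set $\mathcal D^\sigma$ is thus a real manifold of dimension $4n$. The map $x\mapsto Z_x$ from $M$ to $\mathcal D^\sigma$ is continuous and injective. Its image is open by invariance of domain, and closed because $M$ is compact. Hence the image is a connected component of $\mathcal D^\sigma$, and $K$ preserves it. \QED

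\section{Pluriclosed metrics on twistor spaces}

In this section we extend to all dimensions the arguments used for $n=1$ by Verbitsky \cite{Ve}, Campana \cite{Ca} and Hitchin \cite{Hi}. We begin with

\begin{pro}\label{moi}
If $Z$ carries a pluriclosed metric, then $Z$ is Moishezon.
\end{pro}
\pf Fix $z\in Z$ and let $C$ be the twistor line through $z$. The strict transform of $C$ in the blow-up $\widehat Z$ of $Z$ at $z$ has trivial normal bundle. By \cite{Ko} its small deformations foliate a neighbourhood, and each of them meets the exceptional divisor $\PP(T_zZ)$ transversally in one point. So the curves through $z$ which are close to $C$ form a manifold $B_0$ of dimension $2n$. They fill a set with nonempty interior, and the tangent direction at $z$ identifies $B_0$ with an open subset of $\PP(T_zZ)$.

The 1-cycles whose support contains $z$ form a closed analytic subset of the Barlet space of $Z$ \cite{Ba}. A cycle close to the reduced smooth curve $C$ is a smooth curve, so $B_0$ is open in this subset. Let $B$ be the irreducible component which contains $B_0$.

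We claim that $B$ is compact. Let $\omega$ be the pluriclosed form and put $a(c)=\int_c\omega$. This function is continuous and nonnegative on $B$, and its sublevel sets are compact by Bishop's theorem (see \cite{Li}). In particular it attains its minimum. A holomorphic map $f$ from a disc $\Delta$ to $B$ defines an analytic 2-cycle $G$ in $\Delta\times Z$, and
$$a\circ f=pr_{1*}\big([G]\wedge pr_2^*\omega\big).$$
The right hand side is $\partial\bar\partial$-closed, so $a\circ f$ is harmonic. The pull-back of $a$ to a resolution of $B$ is therefore a pluriharmonic function with a minimum on a connected manifold. Hence $a$ is constant, which proves the claim.

Let $\Gamma\subset B\times Z$ be the irreducible component of the incidence set which contains the curves of $B_0$. It is compact of dimension $2n+1$ and maps onto $Z$. Its strict transform in $B\times\widehat Z$ meets $B\times\PP(T_zZ)$ in a compact analytic set. One component $\widehat B$ of this set contains the graph of the tangent map of $B_0$ as an open subset. Both projections of $\widehat B$, to $B$ and to $\PP(T_zZ)$, are surjective and generically finite. Thus $B$ is Moishezon.

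The general fibre of $\Gamma\to B$ is $\PP^1$, and $B\times\{z\}$ is a section. On a resolution of $\Gamma$ the strict transform of this section defines a line bundle of degree one on the general fibre. Its direct image on $B$ is a coherent sheaf $\mathcal E$ of generic rank two, and $\Gamma$ is bimeromorphic to the component of $\PP(\mathcal E)$ which dominates $B$. So $\Gamma$ is Moishezon, and so is its image $Z$. \QED

\begin{thm}\label{fano}
For the twistor space $Z$ of a compact quaternionic manifold the following are equivalent:
\begin{itemize}
\item[a)] $Z$ carries a pluriclosed metric;
\item[b)] $Z$ carries a K\"ahler metric;
\item[c)] $L$ is ample, that is, $Z$ is a Fano manifold.
\end{itemize}
\end{thm}
\pf Clearly c) implies b) and b) implies a). A theorem of Chiose \cite{Ch} states that a compact manifold of Fujiki class $\mathcal C$ with a pluriclosed metric is K\"ahler. Together with Proposition~\ref{moi}, this shows that a) implies b).

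If $\omega$ is a K\"ahler form, then so is $\omega-\sigma^*\omega$. The class of the latter lies in $H^2_-=\R\ell$. Integration over a twistor line shows that it is a positive multiple of $\ell$. Hence $L$ is ample by Kodaira's embedding theorem. \QED

\section{Cohomology of K\"ahler twistor spaces}

For positive quaternionic K\"ahler manifolds the next statement was obtained by Salamon \cite{S1} from vanishing theorems. The real structure alone is enough to prove it; compare \cite{Hi,L1,Pa}.

\begin{pro}\label{hodge}
If $Z$ is K\"ahler, then $h^{p,q}(Z)=0$ for $p\ne q$. In particular
\begin{equation}\label{chi1}
\chi(\cO_Z)+\chi(\Omega^1_Z)=-b_2(M).
\end{equation}
\end{pro}
\pf For $p>q$ put $U^{p,q}=H^{p,q}\oplus H^{q,p}$, and let $U^{p,q}=0$ if $q<0$. The complex linear involution $\sigma^*$ interchanges $H^{p,q}$ and $H^{q,p}$. Hence both of its eigenspaces $U^{p,q}_\pm$ on $U^{p,q}$ have dimension $h^{p,q}$.

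The space $H^k_\pm$ is the direct sum of the spaces $U^{p,q}_\pm$ with $p+q=k$ and, for $k$ even, of a subspace of $H^{k/2,k/2}$. Multiplication by $\ell$ has type $(1,1)$, and by (\ref{LH}) it is an isomorphism from $H^{k-2}_+$ onto $H^k_-$. It therefore maps $U^{p-1,q-1}_+$ isomorphically onto $U^{p,q}_-$. This gives $h^{p,q}=h^{p-1,q-1}$ for $p>q$, and induction on $q$ gives $h^{p,q}=0$.

Finally, $\chi(\cO_Z)=1$ and $\chi(\Omega^1_Z)=-h^{1,1}=-1-b_2(M)$. \QED

\begin{thm}\label{ext}
If $Z$ is K\"ahler, then
$$\dim H^1(Z,TZ\otimes L^{-1})=b_2(M),\qquad H^1(Z,TZ\otimes L^{-k})=0\quad\text{for }2\le k\le n.$$
\end{thm}
\pf Let $1\le k\le n$ and $t_k=h^1(TZ\otimes L^{-k})$. Kodaira's vanishing theorem gives $\chi(L^{-k})=0$. Since $TZ\otimes L^{-k}\cong\Omega_Z^{2n}\otimes L^{n+1-k}$, the Akizuki--Nakano theorem shows that this bundle has no cohomology in degrees $\ge2$.

It has no sections either. Indeed, by Wahl's theorem \cite{Wa} a nonzero section would give $(Z,L^k)\cong(\PP^{2n+1},\cO(1))$, which is incompatible with $K_Z^{-1}=L^{n+1}$. Thus $\chi(TZ\otimes L^{-k})=-t_k$.

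By the Riemann--Roch theorem, Euler characteristics depend only on Chern characters. So (\ref{sd}) yields
$$-t_k=\chi(\Omega^1_Z\otimes L^{1-k})+\chi(L^{1-k}).$$
For $k=1$ the right hand side is $-b_2(M)$ by (\ref{chi1}). For $2\le k\le n$ its second term vanishes, and by Serre duality its first term is $-\chi(TZ\otimes L^{k-n-2})=t_{n+2-k}$. Hence $t_k+t_{n+2-k}=0$, and both numbers are zero. \QED

\begin{cor}\label{sec}
Suppose that $b_2(M)=0$ and that $L$ is very ample, and embed $Z$ in $\PP^N$ by $|L|$. Then every variety in $\PP^{N+1}$ which has $Z$ as a hyperplane section is a cone.
\end{cor}
\pf The Euler sequence and Kodaira vanishing give $h^0(T\PP^N|_Z\otimes L^{-1})=N+1$. The bundle $TZ\otimes L^{-1}$ has neither $H^0$ nor $H^1$. So the normal bundle $\mathcal N$ of $Z$ satisfies $h^0(\mathcal N\otimes L^{-1})=N+1$. For a smooth nondegenerate variety other than a quadric, this equality implies the assertion by the theorem of Zak and L'vovsky \cite{Lv}. The relation $K_Z^{-1}=L^{n+1}$ shows that $Z$ is not a quadric. \QED

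\noindent{\bf Example.} A general linear section of codimension three of $Gr_2(\C^{n+4})$ is a Fano manifold of dimension $2n+1$ and index $n+1$ with $b_2=1$. By Corollary~\ref{sec} it is not a twistor space.

\section{Quaternionic 8-manifolds with K\"ahler twistor space}

In this section $n=2$ and $Z$ is K\"ahler. Thus $Z$ is a Fano fivefold with $K_Z^{-1}=L^3$.

Let $x_1,\dots,x_6$ be the formal Chern roots of $W=TZ\oplus\C$, and put $y_j=x_j-\ell/2$. The isomorphism (\ref{sd}) says that $\sum e^{y_j}=\sum e^{-y_j}$. The odd power sums of the $y_j$ therefore vanish, and
\begin{equation}\label{ch}
ch(W)=e^{\ell/2}(6+s_2+s_4),\qquad ch(W^*)=e^{-\ell/2}(6+s_2+s_4),
\end{equation}
where $s_k=\sum y_j^k/k!$ is a rational class of type $(k,k)$. We introduce the numbers
$$v=\int_Z\ell^5,\qquad w=\int_Zs_2\,\ell^3,\qquad q=\int_Zs_2^2\,\ell,\qquad r=\int_Zs_4\,\ell.$$

\begin{pro}\label{num}
One has
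\begin{equation}\label{wq}
w=\frac34\,v-24,\qquad q=2b_2(M)-\frac7{12}\,w.
\end{equation}
If $b_2(M)=0$, then $18\le v\le32$.
\end{pro}
\pf The Todd class of $Z$ is $e^{3\ell/2}\hat A$, where $\log\hat A=-\sum x_j^2/24+\sum x_j^4/2880$. We have
$$\sum x_j^2=2s_2+\frac32\ell^2,\qquad\sum x_j^4=24s_4+3s_2\ell^2+\frac38\ell^4,$$
and consequently
$$\hat A=1-\Big(\frac{s_2}{12}+\frac{\ell^2}{16}\Big)+\Big(\frac{s_2^2}{288}+\frac{s_4}{120}+\frac{s_2\ell^2}{160}+\frac{\ell^4}{480}\Big).$$
The Riemann--Roch theorem gives $\chi(L^j)=P(j+3/2)$, where
$$P(m)=\int_Ze^{m\ell}\hat A=\frac v{120}\,m^5-\Big(\frac w{72}+\frac v{96}\Big)m^3+\Big(\frac q{288}+\frac r{120}+\frac w{160}+\frac v{480}\Big)m.$$
By Kodaira vanishing, $P(1/2)=\chi(L^{-1})=0$ and $P(3/2)=\chi(\cO_Z)=1$. The first equation is equivalent to
\begin{equation}\label{r}
5q+12r+4w=0.
\end{equation}
The two equations together give
$$\frac23=\frac23P(3/2)-2P(1/2)=\frac v{48}-\frac w{36},$$
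which is the first formula in (\ref{wq}).

By (\ref{r}) the coefficient of $m$ in $P$ equals $w/288+v/480$, so that $P(1)=-w/96$. Now (\ref{chi1}) and (\ref{ch}) give
\begin{align*}
-b_2(M)&=\int_Ze^{\ell}(6+s_2+s_4)\hat A\\
&=6P(1)+\frac w6+r-\frac q{12}-\frac w{16}\;=\;\frac w{24}+r-\frac q{12}.
\end{align*}
Eliminating $r$ by (\ref{r}) we get $-b_2(M)=-7w/24-q/2$. This is the second formula in (\ref{wq}).

Assume that $b_2(M)=0$, so that $H^2(Z,\R)=\R\ell$. Put $\alpha=s_2-(w/v)\ell^2$. Then $\int_Z\alpha\ell^3=0$, and Poincar\'e duality gives $\alpha\ell^2=0$. Thus $\alpha$ is a real primitive class of type $(2,2)$. The Hodge--Riemann relations and (\ref{wq}) imply
$$0\le\int_Z\alpha^2\ell=q-\frac{w^2}v=-\frac{w(7v+12w)}{12v}=\frac{(32-v)(v-18)}v.$$
Since $v>0$, the proposition follows. \QED

\noindent{\bf Remark 1.} For $\PP^5$, $F$ and $\Sigma$ the values of $(v,w,q)$ are $(32,0,0)$, $(20,-9,29/4)$ and $(18,-21/2,49/8)$. Both bounds in Proposition~\ref{num} are attained.

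\medskip

To identify $Z$ we need three classification theorems. Let $X$ be a Fano manifold of dimension five.
\begin{itemize}
\item[(F1)] (Kobayashi--Ochiai \cite{KO}) If $K_X^{-1}$ is the $k$-th power of a line bundle with $k\ge6$, then $X\cong\PP^5$.
\item[(F2)] (Mukai \cite{Mu}, Mella \cite{Me}; see also \cite{BKM}) If $Pic(X)=\mathbb ZH$ and $K_X^{-1}=H^3$, then $c_1(H)^5=2g-2$ with $2\le g\le10$. If $g=10$, then $X\cong\Sigma$.
\item[(F3)] (Wi\'sniewski \cite{Wi}) If $X$ has index three and $b_2(X)\ge2$, then $X$ is one of the following: the product of $\PP^2$ and a three-dimensional quadric, the manifold $F=\PP(T\PP^3)$, or the blow-up of $\PP^5$ along a line.
\end{itemize}

\begin{pro}\label{cx}
The manifold $Z$ is biholomorphic to $\PP^5$, $F$ or $\Sigma$. In the case of $F$, the involution $\sigma$ interchanges the fibres of the two projections.
\end{pro}
\pf The Picard group of a Fano manifold is torsion-free. If $L$ is a proper power of a line bundle, then $Z\cong\PP^5$ by (F1). We may therefore assume that $Z$ has index three.

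If $b_2(M)=0$, then $L$ generates $Pic(Z)$. Proposition~\ref{num} gives $v\ge18$, so $Z\cong\Sigma$ by (F2).

The case $b_2(M)>0$ is covered by \cite{Pa}; we include the short argument. By (F3) the nef cone of $Z$ is two-dimensional. The involution $-\sigma^*$ preserves this cone, and by (\ref{LH}) it is not the identity. Hence it interchanges the two boundary rays, and $\sigma$ interchanges the two corresponding contractions of $Z$. Their targets must then have the same dimension. In the three cases of (F3) these dimensions are $(2,3)$, $(3,3)$ and $(3,5)$, so $Z\cong F$. \QED

\begin{lem}\label{real}
The biholomorphism in Proposition~\ref{cx} can be chosen so that $\sigma$ becomes the real structure of the twistor space of the corresponding Wolf space. In particular $\sigma$ then commutes with the transitive action of $K=Sp(3)$, $SU(4)$ or the compact group $G_2$, respectively.
\end{lem}
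\pf An antiholomorphic involution of $\PP^5$ is induced by an antilinear map $j$ of $\C^6$ with $j^2=\pm1$. As $\sigma$ has no fixed points, $j^2=-1$. All such maps are conjugate.

Let $Z=F$. By Proposition~\ref{cx}, $\sigma$ induces an antiholomorphic isomorphism $\beta:\PP^3\to\PP^{3*}$, and $\sigma(p,\Pi)=(\beta^{-1}(\Pi),\beta(p))$. Write $\beta(p)=p^\perp$ for a nondegenerate sesquilinear form $h$ on $\C^4$. Since $\sigma$ preserves incidence, $h(p,p')=0$ implies $h(p',p)=0$. A scalar multiple of $h$ is therefore Hermitian. A null line $p$ would give the fixed point $(p,p^\perp)$ of $\sigma$, so this Hermitian form is definite. In an orthonormal basis $\sigma$ is the standard real structure.

Let $Z=\Sigma$. The Lie algebra of holomorphic vector fields on $\Sigma$ is $\mathfrak g_2$ \cite{De}, and $\sigma$ induces an antilinear involution $\tau$ of it. A point $z\in\Sigma\subset\PP(\mathfrak g_2)$, regarded as a line in $\mathfrak g_2$, is the centre of the nilradical of its own isotropy algebra. Hence $\sigma(z)=\tau(z)$. The real form fixed by $\tau$ is compact or split. The split form contains a long root vector, which would give a fixed point of $\sigma$. So the form is compact, and all compact forms are conjugate. \QED

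We can now prove the main result.

\begin{thm}\label{main}
Let $M$ be a compact connected quaternionic manifold of dimension eight with twistor space $Z$. The following are equivalent:
\begin{itemize}
\item[a)] $Z$ carries a pluriclosed metric;
\item[b)] $Z$ carries a K\"ahler metric;
\item[c)] $M$ is isomorphic as a quaternionic manifold to $\HP^2$, $Gr_2(\C^4)$ or $G_2/SO(4)$.
\end{itemize}
In particular, under a) or b) the quaternionic structure of $M$ comes from a quaternionic K\"ahler metric of positive scalar curvature.
\end{thm}
\pf Conditions a) and b) are equivalent by Theorem~\ref{fano}. Condition c) implies b), because $\PP^5$, $F$ and $\Sigma$ are projective.

Assume b). By Proposition~\ref{cx} and Lemma~\ref{real} we may identify $(Z,\sigma)$ with the twistor space of one of the three Wolf spaces $M_0$, together with its real structure. We then have two twistor fibrations, $\pi:Z\to M$ and $\pi_0:Z\to M_0$. By Lemma~\ref{sym} the group $K$ permutes the fibres of each of them. So at any $z\in Z$ both vertical tangent lines are invariant under the isotropy group $K_z$. The complex isotropy representation decomposes into irreducible summands as follows:
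$$
\begin{array}{c|c|c}
Z&K_z&T_zZ\\ \hline
\PP^5&U(1)\times Sp(2)&\C\oplus\C^4\\
F&S(U(1)\times U(2)\times U(1))&\C\oplus\C^2\oplus\C^2\\
\Sigma&U(2)&\C\oplus S^3\C^2
\end{array}
$$
In each case there is exactly one invariant complex line. Hence $\pi$ and $\pi_0$ have the same vertical distribution. Their fibres are connected, so they have the same fibres, and $\pi_0=f\circ\pi$ for a diffeomorphism $f:M\to M_0$.

Let $z\in Z$ and $x=\pi(z)$. By (T2), the complex structures defined by $z$ on $T_xM$ and on $T_{f(x)}M_0$ are both induced from the quotient $T_zZ/V_z$. The differential of $f$ therefore carries one to the other. As $z$ runs over $Z_x$ these complex structures span $Q_x$, so $f$ is an isomorphism of quaternionic manifolds. \QED

\noindent{\bf Remark 2.} In dimension four the K\"ahler hypothesis cannot be replaced by the assumption that $Z$ is Moishezon, as the self-dual structures of Poon \cite{Po} and LeBrun \cite{L2} on connected sums of copies of $\C\PP^2$ show. We do not know whether non-projective Moishezon twistor spaces exist in dimension eight. By Theorem~\ref{fano} they would carry no pluriclosed metric.

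\end{document}
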